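\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\ft}{\mathfrak{t}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\triv}{triv}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ark}{ark}
\DeclareMathOperator{\bias}{bias}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\diag}{diag}

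\begin{document}

\title[Non-vanishing of special values of Goss $L$-series]{Non-vanishing of special values of Goss $L$-series for almost all Drinfeld modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove an analogue of the minimalist conjecture for Goss $L$-series. Fix a prime power $q$, a rank $r\geq 2$ and a negative integer. When the Drinfeld modules of rank $r$ over $\FF_q(\theta)$ are ordered by height, $100\%$ of their $L$-series vanish at that integer exactly to the order forced by the infinite place. We also determine the degree of the leading coefficient, up to an error which is bounded in probability.
\end{abstract}

\maketitle

\section{Introduction}
\subsection{Background and Motivation}
An $L$-function drawn at random from a natural family is expected to vanish at a given integer only when it is forced to. For elliptic curves this is the minimalist conjecture, which goes back to Goldfeld \cite{Gold} and to Katz and Sarnak \cite{KS}. Bhargava and Shankar \cite{BS} proved the non-vanishing of the central value for a positive proportion of the curves over $\mathbb{Q}$ ordered by height. Over $\FF_q(\theta)$, monodromy arguments give the conjectured distribution of ranks when $q$ tends to infinity before the height does \cite{FLR}. In this paper we prove the analogous statement, with $q$ fixed, for the characteristic $p$ valued $L$-series of Goss \cite[Ch.~8]{Goss}.

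In the region of convergence, the values of these $L$-series are described by the class formulas of Taelman \cite{Tae} and Fang \cite{Fang}. Gezmi\c{s} \cite{Gez} used them to evaluate the $L$-series of rank 2 Drinfeld modules with coefficients in $\FF_q$ at small positive integers, and Gezmi\c{s} and Namoijam \cite{GN} studied the transcendence of such values. All these values are non-zero, being convergent Euler products.

At negative integers the values can vanish, and no functional equation is available to predict the order. Goss found trivial zeros coming from the infinite place, and Thakur \cite{Tha} found zeta functions with additional vanishing. The orders are known for the zeta function of $\FF_q[\theta]$ (see \cite{Goss,She}) and, by Kramer-Miller and Upton \cite{KMU}, for those of ordinary curves. Leading coefficients are interpreted cohomologically by V.~Lafforgue \cite{Laf}; see also \cite{CGL}. The works closest to ours are those of Grishkov and Logachev \cite{GL}, who computed the orders of vanishing for many twists of the Carlitz module and studied the loci where they jump, and of Caruso and Gazda \cite{CG}, who computed them for examples of $t$-motives. To our knowledge, no density one theorem was known in such families.

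\subsection{Drinfeld $A$-modules and $L$-series}
Let $A:=\FF_q[\theta]$ and $K:=\FF_q(\theta)$. Let $t$ be a second variable and put $\bK:=\FF_q(t)$. We write $\sigma$ for the $\bK$-linear substitution $\theta\mapsto\theta^q$.

Each $K$-isomorphism class of Drinfeld $A$-modules of rank $r$ over $K$ has a unique representative
\[
\phi_\theta=\theta+a_1\tau+\dots+a_r\tau^r,\qquad a_i\in A,\quad a_r\neq0,
\]
which is \emph{minimal}, meaning that no prime $v$ satisfies $v^{q^i-1}\mid a_i$ for all $i$. Its height is $\max_i\deg(a_i)/(q^i-1)$. We let $\cD_n$ be the finite set of classes of height at most $n$.

Let $M_\phi$ be the $t$-motive of $\phi$ and $M_\phi^\vee$ its dual. For a monic prime $v$ of $A$, define $P_v(X)\in\bK[X]$ by
\[
P_v(x^{\deg v}):=\det\Big(1-(t-\theta)^{-1}\sum_{i=1}^rx^ia_i\sigma^i\ \Big|\ \bK[\theta]/(v)\Big),
\]
and set $L(M_\phi^\vee,s):=\prod_vP_v(v(t)^{-s})^{-1}$. At a prime of good reduction $P_v$ is the Frobenius polynomial of $M_\phi^\vee$, and $L(M_\phi^\vee,0)$ is Taelman's $L$-value. In rank 2, the series $L(M_\phi^\vee,s-1)$ is, up to the bad factors, the series $L(M_\psi,s)$ of \cite{Gez} for a twist $\psi$ of $\phi$.

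For $j\geq1$, the product
\[
Z_j(\phi,x):=\prod_vP_v\big(v(t)^jx^{\deg v}\big)^{-1}
\]
is a polynomial in $\FF_q[t,x]$ (see \cite{TW,Boe} or Lemma \ref{L:trace}). Following Goss, one sets $L(M_\phi^\vee,-j):=Z_j(\phi,1)$, and the order of vanishing at $-j$ is $\ord_{x=1}Z_j(\phi,x)$. We write $L^*(M_\phi^\vee,-j)\in\FF_q[t]$ for the first non-zero Taylor coefficient at $x=1$.

Let $\mathbf{C}$ be the Carlitz motive. In the basis dual to $1,\tau,\dots,\tau^{r-1}$, the $\tau$-action on $M_\phi^\vee\otimes\mathbf{C}^{\otimes j}$ is
\begin{equation}\label{E:tau}
\tau(h_0,\dots,h_{r-1})=(t-\theta)^j\Big(\frac{1}{t-\theta}\sum_{i=1}^ra_i\sigma(h_{i-1}),\ \sigma(h_0),\dots,\sigma(h_{r-2})\Big).
\end{equation}
Let it act on $\bK((1/\theta))^r$. We define $\triv_j(\phi)$ to be the $\bK$-dimension of the space of vectors killed by a power of $\tau-1$. This is the multiplicity of $1$ as an eigenvalue of Frobenius at the infinite place, that is, the order of the trivial zero. It can be non-zero for a positive proportion of $\phi$ (Remark \ref{R:triv}).

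\subsection{The Main Result}
\begin{theorem}\label{T:main}
Fix a prime power $q$ and integers $r\geq2$ and $j\geq1$. Then
\[
\lim_{n\to\infty}\frac{\#\{\phi\in\cD_n:\ \ord_{x=1}Z_j(\phi,x)=\triv_j(\phi)\}}{\#\cD_n}=1.
\]
More precisely, for every $\varepsilon>0$ there is a constant $C$ such that, for all large $n$, all but at most $\varepsilon\,\#\cD_n$ elements of $\cD_n$ satisfy both
\[
\ord_{x=1}Z_j(\phi,x)=\triv_j(\phi)\quad\text{and}\quad\big|\deg_tL^*(M_\phi^\vee,-j)-(rj-1)n\big|\leq C.
\]
\end{theorem}

\begin{corollary}\label{C:main}
Among the $\phi\in\cD_n$ with $\deg a_r=(q^r-1)n$, the proportion for which $L(M_\phi^\vee,-j)\neq0$ tends to $1$ as $n\to\infty$.
\end{corollary}

The special value is a determinant of size about $n$ which depends on only $O(n)$ random elements of $\FF_q$. We show that its vanishing imposes arbitrarily many independent conditions on $a_{r-1}$. The proof has four steps.
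\begin{itemize}
\item[(I)] After the preliminaries of \S2, we remove the trivial zeros in \S3 and reduce the determinant to that of a matrix $\Theta$ of bounded size over $\FF_q[[1/t]]$. When $a_{r-1}$ is replaced by $a_{r-1}+b$, the coefficient of $t^{-i}$ in $\Theta$ is a polynomial of degree at most $i/j$ in $b$.
\item[(II)] The polarization of such a polynomial of degree $e$ is a sum of $e!$ multilinear forms. In \S4 we show that these cannot cancel: up to bounded rank, each satisfies its own system of Frobenius relations (Proposition \ref{P:bias}). This gives the independent conditions, provided that a null vector of $\Theta$ does not come from rational functions of bounded degree.
\item[(III)] In \S5 we exclude null vectors of that kind by a local analysis at every place.
\item[(IV)] In \S6 we conclude by a compactness argument.
\end{itemize}
We use Anderson's trace formula \cite{And} and the analytic rank of Gowers and Wolf \cite{GW} and Lovett \cite{Lov}. The principle that polynomials of high rank behave independently is taken from higher order Fourier analysis (see \cite{GT}).

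\begin{remark}
The theorem applies to any finite set of negative integers at once, and to any subfamily of positive density. The proof gives no rate of convergence. It does not cover $r=1$, where there is no lower coefficient to vary.
\end{remark}

\section{Preliminaries}
We fix $q$, $r\geq2$ and $j\geq1$, and put
\begin{gather*}
Q:=q^r,\qquad S:=q^{r-1},\qquad u:=1/t,\qquad \cO:=\FF_q[[u]],\\
N:=n+j,\qquad m:=(S-1)n.
\end{gather*}
Degrees are taken in $\theta$ unless indicated otherwise, and $O(\theta^d)$ denotes a Laurent series in $1/\theta$ of degree at most $d$. Let $A_{\leq d}$ be the space of polynomials of degree at most $d$, and let $W:=A_{\leq N-1}$. We give
\[
\Omega_n:=\{(a_1,\dots,a_r)\in A^r:\ \deg a_i\leq(q^i-1)n\}
\]
the uniform probability measure. A quantity is \emph{bounded}, or $O(1)$, if it has a bound which depends on the parameters fixed so far but not on $n$ or on the point of $\Omega_n$.

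\subsection{The trace formula}
Let $\Res$ be the coefficient of $\theta^{-1}$. The Cartier operator $\kappa$ is the linear map which sends $\theta^{qi+q-1}$ to $\theta^i$ and kills the other monomials. It satisfies
\[
\kappa(\sigma(f)g)=f\kappa(g),\qquad \Res(\sigma(h)g)=\Res(h\kappa(g)).
\]
For $1\leq i\leq r$ put $G_i:=(1-u\theta)^{j-1}\prod_{l=1}^{i-1}(1-u\theta^{q^l})^j$, and define
\begin{align*}
D(x)h&:=\sum_{i=1}^rx^iu^{(r-i)j}a_iG_i\sigma^i(h)-u^{rj-1}h,\\
D^*(x)g&:=\sum_{i=1}^rx^iu^{(r-i)j}\kappa^i(a_iG_ig)-u^{rj-1}g.
\end{align*}
These operators are adjoint for the pairing $\Res(hg)$, and
\begin{equation}\label{E:D}
-t^{rj-1}D(x)=1-(t-\theta)^{-1}\sum_{i=1}^ra_i\big(x(t-\theta)^j\sigma\big)^i.
\end{equation}

\begin{lemma}\label{L:trace}
For every point of $\Omega_n$, the operator $D^*(x)$ preserves $W\otimes\bK[x]$. For $\phi\in\cD_n$ we have
\[
Z_j(\phi,x)=(-t^{rj-1})^N\det\big(D^*(x)\mid W\otimes\bK[x]\big).
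\]
\end{lemma}
\begin{proof}
Each operator $a_iG_i\sigma^i$ preserves $\bK[\theta]$ and strictly lowers degrees on $\theta^{-N-1}\bK[[1/\theta]]$. The quotient of $\bK((1/\theta))$ by these two subspaces is dual to $W\otimes\bK$. This gives the first claim.

Over an algebraic closure of $\bK$, the algebra $\bK[\theta]/(v)$ is a product of $\deg v$ fields which $\sigma$ permutes cyclically. Hence $x(t-\theta)^j\sigma$ is conjugate by a diagonal matrix to $x'\sigma$, where $x'^{\deg v}=v(t)^jx^{\deg v}$. So the determinant of \eqref{E:D} on $\bK[\theta]/(v)$ is $P_v(v(t)^jx^{\deg v})$.

Anderson's trace formula, in the form of \cite[\S3]{Tae}, states that
\[
\prod_v\det(1+\Xi\mid A/(v))^{-1}=\det\big(1+\Xi\mid\FF_q((1/\theta))/A\big)
\]
for any series $\Xi=\sum_{k\geq1}\Xi_kz^k$ with $\Xi_k\in\sum_{i\geq1}A\sigma^i$. The determinant on the right is computed modulo an open subspace on which the $\Xi_k$ lower degrees. Applying this to \eqref{E:D} with $t=z$ and $x=z^a$, for all $a\geq1$, proves the identity in $\FF_q[[t,x]]$.
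\end{proof}

\subsection{The Cartier operator and Hankel rank}
For $s\in\{S,Q\}$ and $0\neq g\in W$, put
\[
\delta_s(g):=\Big\lfloor\frac{N-1-\deg g}{s}\Big\rfloor+\sum_v\Big\lfloor\frac{\ord_vg}{s}\Big\rfloor\deg v,
\]
and put $\delta_s(0):=\infty$. If $\delta_s(g)=d<\infty$, then $g=f^sg'$ with $\deg f\leq d$ and $\deg g'<N-sd$. Therefore
\begin{equation}\label{E:count}
\#\{g\in W:\ \delta_s(g)=d\}\leq q^{N+1-(s-1)d}.
\end{equation}

\begin{lemma}\label{L:rank}
Let $s=q^i\in\{S,Q\}$ and $0\neq g\in W$. The map $b\mapsto\kappa^i(bg)$ on $A_{\leq(s-1)n}$ has rank at least $N-\delta_s(g)-O(1)$.
\end{lemma}
\begin{proof}
We may assume that $n$ is large. Write
\[
b=\sum_{l=0}^{s-1}\theta^lb_l(\theta^s),\qquad g=\sum_{l=0}^{s-1}\theta^{s-1-l}g_l(\theta^s).
\]
Then $\kappa^i(bg)=\sum b_lg_l$, and the $b_l$ can be chosen freely in $A_{\leq k}$, where $k=(s-1)n/s-O(1)$. After division by their greatest common divisor, the $g_l$ generate the line bundle of degree $d$ on $\mathbb{P}^1$, where $d=N/s-\delta_s(g)+O(1)$. The bundle of relations among them is a sum of line bundles of degrees $-e_l$, with $e_l\geq0$ and $\sum e_l=d$. So the cokernel of $(A_{\leq k})^s\to A_{\leq k+d}$ has dimension $\sum\max(0,e_l-k-1)\leq\max(0,d-k)$. This is bounded because $s\geq2$. The rank is thus at least $k+d-O(1)$.
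\end{proof}

For $Y\in\FF_q((1/\theta))$, let $\rk(Y)$ be the rank of the bilinear form $(b,g)\mapsto\Res(bgY)$ on $A_{\leq m}\times W$. The next lemma is a finite form of Kronecker's rationality criterion.

\begin{lemma}\label{L:Hankel}
If $\rk(Y)\leq\rho<\min(m,N)$, there is a non-zero $\Pi\in A_{\leq\rho}$ such that $\Res(\theta^i\Pi Y)=0$ for $0\leq i<m+N-2\rho$.
\end{lemma}
\begin{proof}
Choose $\Pi\neq0$ in $A_{\leq\rho}$ which pairs to zero with $A_{\leq m}$. Suppose that $i\geq 0$ is least with $\Res(\theta^i\Pi Y)\neq0$, so that $i>m$. Consider the pairs $(l,l')$ with $l+l'=i$, $0\leq l\leq m$ and $l'<N-\rho$. The vectors $b=\theta^l$ and $g=\theta^{l'}\Pi$ give an invertible triangular matrix. Hence $\min(m+1,\,m+N-\rho-i)\leq\rho$.
\end{proof}

\subsection{Analytic rank}\label{S:ark}
Let $\chi$ be a non-trivial additive character of $\FF_q$. For a multilinear form $T$ on a product of $e\geq2$ finite $\FF_q$-vector spaces, put
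\[
\bias(T):=\mathbb{E}\,\chi(T(b_1,\dots,b_e))=\Pr\big(T(b_1,\dots,b_{e-1},\cdot)=0\big)
\]
and $\ark(T):=-\log_q\bias(T)$. We use four standard facts.
\begin{itemize}
\item[(a)] $\ark(T+T')\leq\ark(T)+\ark(T')$.
\item[(b)] Linear substitutions in the separate variables do not increase $\ark$.
\item[(c)] A product of two multilinear forms in complementary non-empty sets of variables has analytic rank at most $1$.
\item[(d)] If $f$ is $e$-linear on $V^e$ and $P(b)-f(b,\dots,b)$ is a polynomial of degree less than $e$, then
\[
\big|\mathbb{E}_{b\in V}\,\chi(P(b))\big|^{2^e}\leq\bias\Big(\sum_{w\in\mathfrak{S}_e}f(b_{w(1)},\dots,b_{w(e)})\Big).
\]
\end{itemize}
Facts (a)--(c) are proved in \cite{Lov}. Fact (d) is Weyl's inequality, obtained by applying the Cauchy--Schwarz inequality $e$ times. It holds in every characteristic.

\section{Reduction to a matrix of bounded size}
Fix an integer $B\geq1$ and put $R:=j+B+2$. In \S\S3--5 we assume that $n$ is large in terms of $B$, and we consider the points of $\Omega_n$ such that
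\begin{equation}\label{E:B}
\deg a_r\geq(Q-1)n-B\quad\text{and}\quad\ord_va_r\leq B\ \text{ for every prime }v.
\end{equation}
The probability that \eqref{E:B} fails is $O(q^{-B})$, with an absolute constant.

\subsection{The trivial zeros}
Put $\alpha_i:=\theta^{-(q^i-1)n}a_i\in\FF_q[[1/\theta]]$. The operator $D_\infty(x):=\theta^nD(x)\theta^{-n}$ is obtained from $D(x)$ by replacing each $a_i$ with $\alpha_i$. Let $\omega(d):=Qd+\deg(\alpha_rG_r)$. Since $(Q-S)(B+1)>B$, the term $i=r$ dominates in degrees at least $B+1$. Thus
\begin{equation}\label{E:deg}
\begin{aligned}
\deg D_\infty(x)h&=\omega(\deg h)&&\text{if }\deg h\geq B+1,\\
\deg D_\infty(x)h&\leq\omega(B+1)&&\text{if }\deg h\leq B+1.
\end{aligned}
\end{equation}
Here the coefficients of $h$ may lie in any $\bK[x,x^{-1}]$-module.

View $D^*(x)$ as a matrix in the basis $1,\theta,\dots,\theta^{N-1}$. Its row of index $i$ is the functional $g\mapsto\Res(g\,D(x)\theta^{-i-1})$. Let $E(x)$ be the matrix formed by the last $R$ rows. These rows list the coefficients of $D_\infty(x)\theta^d$ in degrees at least $-j$, for $-j\leq d\leq B+1$. By \eqref{E:deg}, only the last $\omega(B+1)+j+1$ columns of $E(x)$ can be non-zero. They depend on boundedly many coefficients of the $\alpha_i$. Apart from its zero columns, $E(x)$ therefore belongs to a finite set independent of $n$.

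The matrix $E(0)$ has rank $R$. Using the Smith normal form over $\bK[x]$, we choose for each member of this finite set a factorization
\[
E(x)=U(x)E_1(x),\qquad U(x)\in\Mat_R(\bK[x]),
\]
where $E_1(x)$ has a right inverse over $\bK[x]$. We scale it so that $E_1(1)$ has entries in $u\FF_q[u]$. The zero columns of $E$ are zero in $E_1$. Let $\cP\in\Mat_N(\FF_q[u])$ be obtained from $D^*(1)$ by replacing the last $R$ rows with $E_1(1)$.

\begin{proposition}\label{P:trivial}
If $\phi\in\cD_n$ satisfies \eqref{E:B} and $\det\cP\neq0$, then $\ord_{x=1}Z_j(\phi,x)=\triv_j(\phi)$ and
\[
\deg_tL^*(M_\phi^\vee,-j)=(rj-1)n-\ord_u\det\cP+O(1).
\]
\end{proposition}
\begin{proof}
By Lemma \ref{L:trace}, $Z_j(\phi,x)$ is the product of $(-t^{rj-1})^N\det U(x)$ and a polynomial whose value at $x=1$ is $\det\cP$. Since there are finitely many $U$, it suffices to show that $\ord_{x=1}\det U=\triv_j(\phi)$.

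Put $\cE:=\bK((x-1))/\bK[[x-1]]$. An element $\sum_{i\geq1}y_i(x-1)^{-i}$ of $\bK((1/\theta))^r\otimes_{\bK}\cE$ is fixed by $x\tau$ if and only if $(\tau-1)y_i+\tau y_{i+1}=0$ for all $i$. This forces every $y_i$ into the generalized $1$-eigenspace of $\tau$, on which $\tau$ is bijective. So $y_1$ is arbitrary in that space and determines the other $y_i$. The fixed vectors therefore form a space of dimension $\triv_j(\phi)$. By \eqref{E:tau} and \eqref{E:D}, their first coordinate identifies this space with the kernel of $D(x)$ on $\bK((1/\theta))\otimes\cE$, hence with the kernel of $D_\infty(x)$.

By \eqref{E:deg}, elements of the latter kernel have degree at most $B+1$. Moreover $D_\infty(x)$ is bijective on $\theta^{-j-1}\bK[[1/\theta]]\otimes\cE$, because there it is a non-zero scalar plus an operator which lowers degrees. The kernel is thus isomorphic to the left kernel of $E(x)$ on $\cE^R$. This is the left kernel of $U(x)$, whose dimension is $\ord_{x=1}\det U$.
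\end{proof}

\begin{remark}\label{R:triv}
Let $r=2$ and $j=1$. If $a_1$ is monic of degree $(q-1)n$ and $\deg a_2<(q^2-1)n-q$, then $h=\alpha_1\sigma(h)+\alpha_2(t-\theta^q)\sigma^2(h)$ can be solved recursively with $h=1+O(\theta^{-1})$. So $\triv_1(\phi)>0$ for a positive proportion of $\phi$.
\end{remark}

\subsection{The reduction modulo $u$}
Let $\Lambda:W\to W$ be the reduction of $\cP$ modulo $u$. It sends $g$ to $\kappa^r(a_rg)$ with the terms of degree at least $N-R$ deleted. This description depends only on $a_r$ and makes sense for every $a_r$.

\begin{definition}
Let $B'\geq1$. A point of $\Omega_n$ is \emph{regular}, with respect to $B$ and $B'$, if it satisfies \eqref{E:B}, if $\dim\ker\Lambda\leq B'$, and if $\delta_S(g)\leq B'$ for every non-zero $g\in\ker\Lambda$.
\end{definition}

\begin{lemma}\label{L:regular}
For every $\varepsilon>0$ one can choose $B$ and $B'$ so that, for all large $n$, a point of $\Omega_n$ is regular with probability at least $1-\varepsilon$.
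\end{lemma}
\begin{proof}
Choose $B$ so that \eqref{E:B} fails with probability at most $\varepsilon/2$. By Lemma \ref{L:rank}, a given $g\neq0$ lies in $\ker\Lambda$ with probability at most $q^{-N+\delta_Q(g)+O(1)}$. Since $Q\geq4$, the bound \eqref{E:count} gives $q^{-N}\sum_{g\neq0}q^{2\delta_Q(g)}=O(1)$. In particular the expected size of $\ker\Lambda$ is bounded. By the Cauchy--Schwarz inequality and \eqref{E:count} for $s=S$, the expected number of non-zero $g\in\ker\Lambda$ with $\delta_S(g)>B'$ is $O(q^{-B'/2})$. Markov's inequality finishes the proof.
\end{proof}

\subsection{The matrix $\Theta$}\label{S:Theta}
From now on $B'$ is also fixed and all points are regular. Put $c:=\dim\ker\Lambda$. Choose, depending only on $a_r$, linear maps $\iota:\FF_q^c\to W$ and $\pi:W\to\FF_q^c$ such that the image of $\iota$ is a complement of $\Lambda W$ and $\pi$ is bijective on $\ker\Lambda$. The bordered matrix below is then invertible over $\cO$, and we write
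\begin{equation}\label{E:border}
\begin{pmatrix}\cP&\iota\\ \pi&0\end{pmatrix}^{-1}=\begin{pmatrix}\cP^+&J\\ H&-\Theta\end{pmatrix},\qquad\Theta\in\Mat_c(\cO).
\end{equation}
We have
\begin{equation}\label{E:rel}
H\cP=\Theta\pi,\qquad H\iota=1,\qquad\ord_u\det\Theta=\ord_u\det\cP.
\end{equation}
Modulo $u$, the map $J$ is an isomorphism from $\FF_q^c$ onto $\ker\Lambda$. The reduction $\Lambda^+$ of $\cP^+$ satisfies $\Lambda^+\Lambda g=g$ for $g\in\ker\pi$, so its rank is at least $N-c$.

For $b\in A$ put $\cB_bg:=\kappa^{r-1}(bG_{r-1}g)$. There is a constant $C_0\geq 0$ such that $\deg\cB_bg<N-R$ whenever $g\in W$ and $\deg b\leq m-C_0$. For such $b$, replacing $a_{r-1}$ by $a_{r-1}+b$ changes neither $E(x)$ nor $\Lambda$, and it changes $\cP$ into $\cP+u^j\cB_b$. Expanding \eqref{E:border} as a geometric series, we see that $\Theta$ becomes
\begin{equation}\label{E:series}
\Theta(b)=\Theta+\sum_{e\geq1}(-1)^{e-1}u^{je}H\cB_b(\cP^+\cB_b)^{e-1}J.
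\end{equation}

Let $\eta\in\cO^c$ be a row vector. Write the functional $\eta H$ as $g\mapsto\Res(g(h+y))$, where
\begin{equation}\label{E:hy}
h\in\sum_{0\leq i<N-R}\cO\,\theta^{-i-1},\qquad y\in\sum_{N-R\leq i<N}\cO\,\theta^{-i-1}.
\end{equation}
Define $Y_k(\eta)\in\FF_q((1/\theta))$ by $G_{r-1}\sigma^{r-1}(h)=\sum_{k\geq0}u^kY_k(\eta)$. Then $Y_k(\eta)$ depends on $\eta$ only modulo $u^{k+1}$, and for $b$ as above
\begin{equation}\label{E:Y}
\eta H\cB_bg=\sum_{k\geq0}u^k\Res\big(bgY_k(\eta)\big).
\end{equation}

\section{The analysis of the multilinear forms}
For a non-zero $\Pi\in A$ and an integer $C\geq C_0$, put
\[
V(\Pi,C):=\{b\in\Pi A:\ \deg b\leq m-C\}.
\]
For $b$ in this space, let $X_b:W\to W$ be the map $g\mapsto\Lambda^+\kappa^{r-1}(bg)$. It is the reduction of $\cP^+\cB_b$ modulo $u$.

\begin{proposition}\label{P:bias}
Fix $\Pi$, $C$ and $e\geq2$, and let $V:=V(\Pi,C)$. For a regular point, a non-zero $g\in\ker\Lambda$ and $Y\in\FF_q((1/\theta))$, define multilinear forms on $V^e$ by
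\[
f(b_1,\dots,b_e):=\Res\big(Yb_e\,X_{b_{e-1}}\cdots X_{b_1}g\big),\qquad T:=\sum_{w\in\mathfrak{S}_e}f_w,
\]
where $f_w(b_1,\dots,b_e):=f(b_{w(1)},\dots,b_{w(e)})$. Then $\ark(T)\to\infty$ as $\rk(Y)\to\infty$, uniformly in $n$, in the point and in $g$.
\end{proposition}
\begin{proof}
\emph{Step 1: a single ordering.} We first prove the assertion for the restriction of $f$ to a product $V_1\times\dots\times V_e$ of subspaces of $V$ of bounded codimension. Choose the $b_i\in V_i$ uniformly and independently. Put $g_0:=g$ and $g_i:=X_{b_i}g_{i-1}$. Condition on $b_1,\dots,b_{i-1}$ and suppose that $\delta_S(g_{i-1})\leq d$. By Lemma \ref{L:rank}, $g_i$ is uniformly distributed on a subspace of $W$ of codimension at most $d+O(1)$. By \eqref{E:count}, the probability that $\delta_S(g_i)>d'$ is then at most $q^{d+O(1)}(q^{-d'}+q^{-N})$.

Now $\delta_S(g_0)\leq B'$ and $N\geq\rk(Y)$. By induction, for each $\varepsilon>0$ there is a $d$ such that $\delta_S(g_{e-2})\leq d$ with probability at least $1-\varepsilon$, once $\rk(Y)$ is large. The bias of the restricted form is the probability that $\Res(Ybg_{e-1})=0$ for all $b\in V_e$. This condition puts $g_{e-1}$ in a fixed subspace of $W$ of codimension at least $\rk(Y)-O(1)$. So the bias is at most $\varepsilon+q^{d-\rk(Y)+O(1)}$, as required.

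\emph{Step 2: the Frobenius relations.} We claim that the linear map
\begin{equation}\label{E:comm}
A_{\leq N-2}\longrightarrow A,\qquad p\longmapsto\Lambda^+(\theta p)-\theta^Q\Lambda^+p
\end{equation}
has bounded rank. Let $C_1$ be a large constant, and consider the $g'$ of degree less than $N-C_1$ such that $g'$ and $\theta^Qg'$ lie in $\ker\pi$. They form a subspace of $W$ of bounded codimension. For such $g'$ no term is deleted in the definition of $\Lambda g'$ or of $\Lambda(\theta^Qg')$, so $\Lambda(\theta^Qg')=\theta\Lambda g'$. Hence \eqref{E:comm} kills $\Lambda g'$, which proves the claim.

Let $z_i$ act on multilinear forms by the substitution $b_i\mapsto\theta^Sb_i$. Only polynomials in the $z_i$ of bounded degree will occur. We regard the resulting forms as forms on $(V')^e$, where $V':=V(\Pi,C')$ and $C'$ is a constant so large that all of them are defined.

Let $1\leq i<e$ and put $p:=\kappa^{r-1}(b_iX_{b_{i-1}}\cdots X_{b_1}g)$. The form $f$ depends on $b_1,\dots,b_{i+1}$ only through the product $b_{i+1}\Lambda^+p$. The operator $z_i$ replaces this product by $b_{i+1}\Lambda^+(\theta p)$, while $z_{i+1}^q$ replaces it by $b_{i+1}\theta^Q\Lambda^+p$. By the claim, $(z_i-z_{i+1}^q)f$ is a sum of boundedly many products of a form in $b_1,\dots,b_i$ and a form in $b_{i+1},\dots,b_e$. By \S\ref{S:ark}(a)--(c), we obtain
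\begin{equation}\label{E:kill}
\ark\Big(F\cdot\big(z_{w(i)}-z_{w(i+1)}^q\big)f_w\Big)=O(1)
\end{equation}
for all $w$ and $i$ and every fixed $F\in\FF_q[z_1,\dots,z_e]$.

\emph{Step 3: separating the orderings.} For each $w\neq1$ choose $i$ with $w(i+1)\neq w(i)+1$, and put $F_w:=z_{w(i)}-z_{w(i+1)}^q$. Let $I$ be the ideal generated by the $z_l-z_{l+1}^q$ for $1\leq l<e$. Since $z_l\equiv z_e^{q^{e-l}}$ modulo $I$, we have
\[
F_w\equiv z_e^{q^{e-w(i)}}-z_e^{q^{e-w(i+1)+1}}\pmod I,
\]
and the right side is not the zero polynomial. So $F:=\prod_{w\neq1}F_w$ is congruent modulo $I$ to a non-zero polynomial $F_0(z_e)$. By \eqref{E:kill}, the form
\[
F\cdot T-F_0(z_e)f=(F-F_0(z_e))f+\sum_{w\neq1}F\cdot f_w
\]
has bounded analytic rank. Also $\ark(F\cdot T)$ is at most $\ark(T)$ times the number of monomials of $F$. Hence
\[
\ark\big(F_0(z_e)f\big)\leq O(1)\cdot\ark(T)+O(1).
\]
The left side is the analytic rank of the restriction of $f$ to $(V')^{e-1}\times F_0(\theta^S)V'$, which tends to infinity by Step 1.
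\end{proof}

We now list the ways in which $\Theta$ can be close to a singular matrix.

\begin{definition}\label{D:type}
A \emph{type} is a tuple $\ft=(c,\rho,\nu,k,\eta,\gamma,\Pi,C)$. Here $c,\rho,\nu,k$ are non-negative integers with $\rho<c$, the row vector $\eta\in\FF_q[u]^c$ is non-zero modulo $u$, the column vector $\gamma\in\FF_q^c$ is non-zero, and $\Pi$ and $C$ are as above. There are countably many types.

A matrix in $\Mat_c(\cO)$ \emph{has type} $\ft$ if it has rank $\rho$, its non-zero elementary divisors divide $u^\nu$, it has a left null vector congruent to $\eta$ modulo $u^{k+1}$, and it has a right null vector congruent to $\gamma$ modulo $u$.

For $\ell\geq1$, let $\cZ_n(\ft,\ell)$ be the set of regular points of $\Omega_n$ with $\dim\ker\Lambda=c$ such that
\begin{itemize}
\item[(i)] $\Theta$ is congruent modulo $u^\ell$ to a matrix of type $\ft$;
\item[(ii)] $\Res(bgY_i(\eta))=0$ for all $i<k$, $b\in V(\Pi,C)$ and $g\in W$;
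\item[(iii)] $\rk(Y_k(\eta))\geq\ell$.
\end{itemize}
\end{definition}

\begin{proposition}\label{P:small}
For each type $\ft$, the probability of $\cZ_n(\ft,\ell)$ tends to $0$ as $\ell\to\infty$, uniformly in $n$.
\end{proposition}
\begin{proof}
Let $V:=V(\Pi,C)$ act on $\Omega_n$ by translating $a_{r-1}$. It suffices to bound the density of $\cZ_n(\ft,\ell)$ in each orbit which it meets. Take a base point in $\cZ_n(\ft,\ell)$, with $\ell>k$. Let $\cZ$ be the set of $b\in V$ for which $\Theta(b)$ satisfies (i).

Choose $\Gamma\in\GL_c(\cO)$ with first row $\eta$. For any $c\times c$ matrix $\Phi$ put
\[
\Phi':=\diag(u^{-k},1,\dots,1)\,\Gamma\Phi.
\]
Suppose that $\Phi$ has type $\ft$. Then $\eta\Phi\equiv0$ modulo $u^{k+1}$, so $\Phi'$ is integral. It has rank $\rho$ and the same right null vectors as $\Phi$, and it has a left null vector congruent to $(1,0,\dots,0)$ modulo $u$. Its row module lies between that of $\Phi$ and the saturation of the latter. So its non-zero elementary divisors still divide $u^\nu$.

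By (i) and (ii) at the base point, together with \eqref{E:series} and \eqref{E:Y}, the matrix $\Theta(b)'$ is integral for all $b\in V$. The coefficient of $u^i$ in each of its entries is a polynomial in $b$ of degree at most $i/j$. Let $P_e(b)$ be the coefficient of $u^{je}$ in the first entry of $\Theta(b)'\gamma$. Its homogeneous part of degree $e$ is
\[
(-1)^{e-1}\Res\big(Y_k(\eta)\,b\,X_b^{e-1}g\big),
\]
where $g$ is the reduction of $J\gamma$, a non-zero element of $\ker\Lambda$. By (iii), Proposition \ref{P:bias} and \S\ref{S:ark}(d), for fixed $e\geq2$ we have
\begin{equation}\label{E:weyl}
\mathbb{E}_{b\in V}\,\chi\big(\lambda P_e(b)+P(b)\big)=o(1)\qquad(\ell\to\infty).
\end{equation}
This is uniform in $n$, in the orbit, in $\lambda\in\FF_q^\times$ and in the polynomial $P$ of degree less than $e$.

Suppose that $je>\nu$ and $\ell>je+k$. We claim that, for $b\in\cZ$, the value $P_e(b)$ is determined by $\Theta(b)'$ modulo $u^{je}$. Let $b_1,b_2\in\cZ$ give the same residue. Choose $\Phi_1,\Phi_2$ of type $\ft$ as in (i), and put $\Delta:=\Phi_2'-\Phi_1'$, which is divisible by $u^{je}$. In suitable bases $\Phi_1'=\diag(\Psi,0)$, where $\Psi$ has size $\rho$ and $u^\nu\Psi^{-1}$ is integral. Since $\Phi_2'$ also has rank $\rho$, the corresponding blocks of $\Delta$ satisfy
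\[
\Delta_{22}=\Delta_{21}(\Psi+\Delta_{11})^{-1}\Delta_{12}\equiv0\pmod{u^{2je-\nu}}.
\]
Thus $\eta'\Delta\gamma'\equiv0$ modulo $u^{je+1}$ for all integral left and right null vectors $\eta',\gamma'$ of $\Phi_1'$. Taking $\eta'\equiv(1,0,\dots,0)$ and $\gamma'\equiv\gamma$ modulo $u$, in the original bases, gives $P_e(b_1)=P_e(b_2)$.

Let $\cZ^{(e)}\supset\cZ$ be the set of $b\in V$ such that $\Theta(b)'\equiv\Theta(b_1)'$ modulo $u^{je}$ for some $b_1\in\cZ$. The residue of $\Theta(b)'$ modulo $u^{je}$ is a list of $c^2je$ polynomials in $b$ of degree less than $e$. By \eqref{E:weyl} and Fourier inversion, the probability that this list and $P_e$ both take prescribed values is $1/q$ times the probability that the list does, plus $o(1)$. By the claim, each value of the list allows at most one value of $P_e$ on $\cZ^{(e+1)}$. Summing over the boundedly many values of the list gives
\[
\Pr\big(\cZ^{(e+1)}\big)\leq q^{-1}\Pr\big(\cZ^{(e)}\big)+o(1)
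\]
for each fixed $e\geq\nu+2$. Hence $\Pr(\cZ)\leq q^{-a}+o(1)$ for every fixed $a$.
\end{proof}

\section{Null vectors and local solutions}
In this section we show that a minimal point with $\Theta$ nearly singular falls into one of the sets of Definition \ref{D:type}. We need two local lemmas. In both of them $\sigma$ fixes $u$ and raises the coefficients of a power series in $u$ to the $q$-th power. We write $A_v\subset K_v$ for the completions at a prime $v$.

\begin{lemma}\label{L:finite}
Let $a_1,\dots,a_r\in A_v$ with $a_r\neq0$ and $\ord_va_i<q^i-1$ for some $i$. If $\xi=\sum u^k\xi_k\in K_v[[u]]$ satisfies $D(1)\xi\in A_v[[u]]$, then $\xi\in A_v[[u]]$.
\end{lemma}
\begin{proof}
Divide the equation by the unit $G_r$. Modulo $A_v$, the element $a_r\xi_k^Q$ is then an $A_v$-linear combination of the $\xi_{k'}^{q^i}$ with $k'<k$ and $0\leq i<r$. Since $S+1\leq Q$, induction shows that each $\xi_k$ has a pole of order at most $\ord_va_r$.

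Suppose that the largest of these orders is $d\geq1$. Let $\bar\xi\in(A/(v))[[u]]$ be the non-zero reduction of $v^d\xi$. If $a_i\neq0$, the term $u^{(r-i)j}a_iG_i\sigma^i(\xi)$ has a pole of order $q^id-\ord_va_i$. Its leading coefficient has $u$-adic order $(r-i)j+\ord_u\bar\xi$. These $u$-adic orders are distinct, so leading coefficients cannot cancel. By hypothesis one of these terms has a pole of order greater than $q^id-q^i+1\geq d$, whereas $u^{rj-1}\xi$ has a pole of order $d$. Hence $D(1)\xi$ has a pole, a contradiction.
\end{proof}

\begin{lemma}\label{L:infinite}
Let $\alpha_1,\dots,\alpha_r\in\FF_q[[1/\theta]]$ with $\alpha_r\neq0$, and let $h=\sum u^kh_k\in A[[u]]$. If the coefficients of the powers of $u$ in $D_\infty(1)h$ have degrees bounded independently of the power, then $h\in\cO[\theta]$.
\end{lemma}
\begin{proof}
We use the continuation argument familiar from Mahler equations. With $w:=D_\infty(1)h$, we have
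\begin{equation}\label{E:Mahler}
\alpha_rG_r\,h(\theta^Q)=w+u^{rj-1}h(\theta)-\sum_{i=1}^{r-1}u^{(r-i)j}\alpha_iG_i\,h(\theta^{q^i}).
\end{equation}
Comparing coefficients of $u^k$ gives $\deg h_k\leq\max(0,\deg h_0,\dots,\deg h_{k-1})+O(1)$. So $\deg h_k$ grows at most linearly in $k$. Regard $\theta$ as a variable in a completed algebraic closure of $\FF_q((u))$. Then $h$ is analytic on a disc $|\theta|<\varrho$ with $\varrho>1$. The functions $\alpha_i$ and $w$ are analytic and of polynomial growth on $|\theta|>1$, and there $|\alpha_r(\theta)|=|\theta|^{\deg\alpha_r}$.

If $h$ is meromorphic on $|\theta|<\varrho$, then \eqref{E:Mahler} continues $h(\theta^Q)$ meromorphically to $|\theta|<\varrho^{1/S}$. On any smaller disc its denominator can be taken to be a $Q$-th power, hence a polynomial in $\theta^Q$. So $h$ is meromorphic on $|\theta|<\varrho^q$, and by iteration everywhere.

Let $|\beta|>1$ and let $d_l\geq0$ be the order of the pole of $h$ at $\beta^{q^l}$. Then $h(\theta^{q^i})$ has a pole of order $q^id_{l+i}$ at $\beta^{q^l}$. For large $l$ we have $G_r(\beta^{q^l})\neq0$, so \eqref{E:Mahler} gives $Qd_{l+r}\leq S\max(d_l,\dots,d_{l+r-1})$. Hence $d_l=0$ for all large $l$. If $l$ were the last index with $d_l>0$, then $u^{rj-1}h(\theta)$ would be the only term of \eqref{E:Mahler} with a pole at $\beta^{q^l}$. Therefore $h$ is entire.

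Finally put $\mu(s):=\max(0,\log\sup_{\log|\theta|\leq s}|h(\theta)|)$. Equation \eqref{E:Mahler} gives $\mu(Qs)\leq\mu(Ss)+O(s)$ for large $s$. Thus $\mu(s)=O(s)$, and $h$ is a polynomial in $\theta$.
\end{proof}

\begin{proposition}\label{P:cover}
Consider a sequence of regular minimal points of $\Omega_n$ along which $n\to\infty$ and $\ord_u\det\Theta\to\infty$, the value $\infty$ being allowed. There is a type $\ft$ such that, for every $\ell$, infinitely many of these points lie in $\cZ_n(\ft,\ell)$.
\end{proposition}
\begin{proof}
We pass freely to subsequences, using the diagonal process. We may assume that $c$ is constant and that $\Theta$ converges to a matrix $\Phi\in\Mat_c(\cO)$, which is singular. Choose a left null vector $\eta\in\cO^c$ of $\Phi$ which is non-zero modulo $u$. We may assume that, for each $k$, the number $\rk(Y_k(\eta))$ either is bounded or tends to infinity.

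Suppose that it tends to infinity for some $k$, and take the least such $k$. By Lemma \ref{L:Hankel}, there are fixed $\Pi$ and $C$ for which Definition \ref{D:type}(ii) holds along a subsequence. Take $\rho$, $\nu$ and $\gamma$ from $\Phi$, and truncate $\eta$ modulo $u^{k+1}$. This gives a type with the required property.

It remains to exclude the case in which every $\rk(Y_k(\eta))$ is bounded. From here on, bounds may depend on $k$. Let $h=\sum u^kh_k$ and $y$ be as in \eqref{E:hy}. The series $h_k^S$ is a fixed $A$-linear combination of $Y_0(\eta),\dots,Y_k(\eta)$. Since $m+N=Sn+j$, Lemma \ref{L:Hankel} gives a non-zero $\Pi_k\in A$ of bounded degree with $(\Pi_kh_k)^S\in A+O(\theta^{-Sn+O(1)})$. Hence
\[
h_k=\xi_k+\theta^{-n}h_k',\qquad\xi_k\in\Pi_k^{-1}A,\quad\deg\xi_k<0,\quad\deg h_k'\leq O(1).
\]
We may assume that each $\xi_k$ is eventually constant, that $E(x)$ is constant apart from its zero columns, that the $\alpha_i$ converge in $\FF_q[[1/\theta]]$, and that the $a_i$ converge in every $A_v$. Put $\xi:=\sum u^k\xi_k$ and $h':=\sum u^kh'_k$.

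By the definition of $\cP$, the functional $\eta H\cP$ is $g\mapsto\Res(g(D(1)h+\zeta))$. Here $\zeta\in\sum_{0\leq i<N}\cO\,\theta^{-i-1}$ represents the combination of the rows of $E_1(1)$ whose coefficients are those of $y$. In particular $\deg(\theta^n\zeta)\leq\omega(B+1)$. By \eqref{E:rel}, $\eta H\cP=\eta\Theta\pi$ is divisible by a power of $u$ which tends to infinity. So for each $k$ and all large $n$,
\begin{equation}\label{E:limit}
\text{the coefficient of $u^k$ in }\ D(1)h+\zeta\ \text{ lies in }\ A+O(\theta^{-N-1}).
\end{equation}

The contributions of $\theta^{-n}h'$ and of $\zeta$ to this coefficient have degree at most $-n+O(1)$. The contribution of $\xi$ is a rational function with a fixed denominator, so it must be a polynomial for large $n$. We pass to the limit in $A_v$. By minimality and \eqref{E:B}, the limits of the $a_i$ satisfy the hypotheses of Lemma \ref{L:finite}. Thus $\xi_k\in A_v$ for all $v$, and $\xi_k=0$ because its degree is negative.

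Now $h'_k=\theta^nh_k$ lies in $\theta^{B+2}A$ and has bounded degree, so we may assume that it is eventually constant. We may also assume that $\theta^ny$ and $\theta^n\zeta$ converge. Denote the three limits by $h'$, $y'$ and $\zeta'$. In the limit, \eqref{E:limit} becomes
\[
D_\infty(1)h'+\zeta'=O(\theta^{-j-1}).
\]
By Lemma \ref{L:infinite}, $h'\in\theta^{B+2}\cO[\theta]$. If $h'\neq0$, then by \eqref{E:deg} the first term has degree greater than $\omega(B+1)$, which is impossible. So $h'=0$. Since $\zeta'$ has no terms of degree less than $-j$, we get $\zeta'=0$. The rows of $E_1(1)$ are linearly independent, so $y'=0$. Therefore $\eta H\equiv0$ modulo $u$ for large $n$. This contradicts $\eta H\iota=\eta$.
\end{proof}

\section{The proof of the main result}
\begin{proof}[Proof of Theorem \ref{T:main}]
We identify $\cD_n$ with the set of minimal points of $\Omega_n$ having $a_r\neq0$. For $n\geq 1$, the probability that $a_r=0$ is at most $1/16$. Since $\sum_i(q^i-1)\geq4$, the probability that $a_r\neq0$ and the point is not minimal is at most $\sum_{d\geq1}q^dq^{-4d}\leq1/7$. Hence $\#\cD_n\geq\frac12\#\Omega_n$.

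Let $\varepsilon>0$. By Lemma \ref{L:regular}, choose $B$ and $B'$ so that the non-regular points have probability at most $\varepsilon/4$ for large $n$. Enumerate the types as $\ft_1,\ft_2,\dots$. By Proposition \ref{P:small}, choose $\ell_i$ so that $\cZ_n(\ft_i,\ell_i)$ has probability at most $2^{-i}\varepsilon/4$ for all $n$ under consideration. Let $\cD_n'$ be the set of regular points of $\cD_n$ which lie in none of the $\cZ_n(\ft_i,\ell_i)$. Then $\#\cD_n'\geq(1-\varepsilon)\#\cD_n$ for large $n$.

We claim that there are $n_1$ and $C_2$ such that $\ord_u\det\Theta\leq C_2$ on $\cD_n'$ for all $n\geq n_1$. Otherwise there is a sequence of points of the sets $\cD_n'$ along which $n$ and $\ord_u\det\Theta$ tend to infinity. By Proposition \ref{P:cover}, there is an $i$ such that infinitely many of them lie in $\cZ_n(\ft_i,\ell_i)$. This contradicts the definition of $\cD_n'$.

By \eqref{E:rel}, we have $0\leq\ord_u\det\cP\leq C_2$ on $\cD_n'$ for $n\geq n_1$. Proposition \ref{P:trivial} now gives the second assertion of the theorem. The first follows because $\varepsilon$ is arbitrary.
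\end{proof}

\begin{proof}[Proof of Corollary \ref{C:main}]
The minimal points with $\deg a_r=(Q-1)n$ have probability at least $1/2-1/7$. By Theorem \ref{T:main}, it is enough to show that $\triv_j(\phi)=0$ for each of them, that is, that $D_\infty(1)$ is injective on $\bK((1/\theta))$.

Let $h\neq0$ and put $d:=\deg h+j/(q-1)$. After adding $j/(q-1)$ to all degrees, the term $u^{rj-1}h$ of $D_\infty(1)h$ has degree $d$. The term of index $i$ has degree at most $q^id-1$, with equality for $i=r$. If $d\leq0$, the term $u^{rj-1}h$ strictly dominates. If $d>0$, then $d\geq1/(q-1)$, so $Qd-1>d$ because $r\geq2$, and the term $i=r$ strictly dominates. In both cases $D_\infty(1)h\neq0$.
\end{proof}

\end{document}
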